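\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}{Reduction Rule}[section]
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\CM}{\textsc{Maximum-Cardinality Matching}}
\newcommand{\WM}{\textsc{Maximum-Weight Matching}}

\title{Maximum-Weight Matching Close to the Unweighted Case:\\
An Adaptive Algorithm and Data Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum-cardinality matching in a general graph can now be found in
almost-linear time. With integer edge weights up to~$W$, the best published
bound for sparse graphs is still $O(m\sqrt n\log(nW))$. We show that the number
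$n$ of vertices under the square root can be replaced by the feedback vertex
number~$k$: a maximum-weight matching can be computed in
$m^{1+o(1)}\sqrt k\log W$ expected time. Earlier adaptive algorithms for the
weighted problem depend linearly on~$k$. More generally, the bound holds
whenever the edge weights are induced by given vertex weights outside a given
set of $k$ vertices, with no assumption on the graph. We also answer two
questions of Koana, Korenwein, Nichterlein, Niedermeier, and Zschoche. Their
weighted data reduction rules can be exhaustively applied together in
quasi-linear time, and the crown rule has a weighted version, which leaves at
most twice as many vertices as a minimum vertex cover has.
\end{abstract}

\section{Introduction}

Parameterized algorithms for matching aim to beat the worst-case running time on
inputs that are close to an easy case, for example on graphs that are close to a
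forest. For unweighted graphs this aim has recently been overtaken by an
almost-linear-time algorithm for all graphs~\cite{OAI}. For weighted graphs no
such algorithm is known. It is therefore natural to ask how far beyond the
unweighted case the new algorithm reaches, and how the running time grows with
the distance from this case.

We consider the following problem on simple undirected graphs with $n$ vertices
and $m$ edges. Its special case with unit weights is \CM.

\begin{quote}
\WM\\
\textbf{Input:} A graph $G=(V,E)$ and integer edge weights $\omega$ of absolute
value at most~$W$.\\
\textbf{Task:} Find a matching $M$ that maximizes
$\omega(M)=\sum_{e\in M}\omega(e)$.
\end{quote}

\paragraph{Related work.}
The $m^{1+o(1)}$-time algorithm for \CM{} is due to OpenAI~\cite{OAI}. Li, Li,
and Zhang~\cite{LLZ} independently obtained $n^{2+o(1)}$ time. For \WM{}, Duan,
Pettie, and Su~\cite{DPS} improved the scaling algorithm of Gabow and
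Tarjan~\cite{GT} to $O(m\sqrt n\log(nW))$ time. The weighted problem can also be
solved with about $W$ unweighted matching computations~\cite{KLST,HuK,Pet},
which is useful only for small weights. Spencer and Mayr~\cite{SM} solved the
vertex-weighted case in $O(m\sqrt n\log n)$ time.

Mertzios, Nichterlein, and Niedermeier~\cite{MNN} studied kernelization for
\CM{} with respect to the feedback edge number and the feedback vertex number.
Hegerfeld and Kratsch~\cite{HeK} gave $O(\sqrt k\,m)$-time algorithms for \CM{}
for several structural parameters~$k$. For \WM{}, Iwata, Ogasawara, and
Ohsaka~\cite{IOO} achieved $O(d(m+n\log n))$ time for tree-depth~$d$. This gives
$\widetilde O(km)$ time for feedback vertex number~$k$, which is slower than the
general algorithm once $k$ substantially exceeds~$\sqrt n$.

Koana et al.~\cite{KKNNZ} gave four data reduction rules for \WM{} and a linear
kernel for the feedback edge number. They asked whether their rules can be
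exhaustively applied together in (quasi-)linear time, and whether there is a
weighted variant of the crown rule.

\paragraph{Our contributions.}
Suppose that, apart from the edges at $k$ vertices, the weight of each edge is
the sum of two given numbers attached to its endpoints. Our main result
(Theorem~\ref{thm:main}) reduces \WM{} on such instances to $O(\sqrt k\log W)$
instances of \CM{} of linear size. Since all edge weights on a forest have this
form, we obtain an $m^{1+o(1)}\sqrt k\log W$-time algorithm for feedback vertex
number~$k$ (Corollary~\ref{cor:fvs}). For every fixed $\varepsilon>0$,
polynomially bounded weights, and
$n^{\varepsilon}\le k\le n^{1-\varepsilon}$, this is polynomially faster than
both earlier bounds in Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\caption{Running times for \WM{} with feedback vertex number $k$.}
\label{tab:results}
\begin{tabular}{ll}
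\toprule
Duan, Pettie, and Su~\cite{DPS} & $O(m\sqrt n\log(nW))$\\
Iwata, Ogasawara, and Ohsaka~\cite{IOO} & $O((k+\log n)(m+n\log n))$\\
Corollary~\ref{cor:fvs} & $m^{1+o(1)}\sqrt k\log W$ (expected)\\
\bottomrule
\end{tabular}
\end{table}

The algorithm uses three ideas of Duan, Pettie, and Su~\cite{DPS}: liquidating
large blossoms, repairing small blossoms locally, and postponing a few free
vertices until the last scale. The use of an unweighted matching computation as
one primal--dual step goes back to~\cite{KLST,HuK,Pet}. The difference lies in
what is scaled. Rounding the edge weights changes the optimum by up to
$\Theta(n)$ units per scale, even on a forest. We round the vertex weights and
the exceptional edge weights separately. Refining the vertex weights destroys no
blossom and needs only a constant number of steps. Refining the exceptional
weights changes the optimum by $O(k)$ units, and it lets us measure a blossom by
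its number of exceptional vertices.

We also answer the two questions of Koana et al.\ in the affirmative
(Theorems~\ref{thm:exhaustive} and~\ref{thm:crown}). We do not obtain an
almost-linear-time algorithm for all weighted instances, and for $k=\Theta(n)$
our bound does not improve on~\cite{DPS}.

\paragraph{Notation.}
We assume that the input has no isolated vertices and that $W\ge2$ and $k\ge1$.
Arithmetic on numbers with $O(\log(nW))$ bits takes constant time. A vertex is
\emph{free} if the current matching does not cover it. We write $\opt(G,w)$, or
just $\opt(w)$, for the maximum weight of a matching. A \emph{feedback vertex
set} is a vertex set whose deletion leaves a forest, and the \emph{feedback
vertex number} is the minimum size of such a set.

\paragraph{Structure of this work.}
Section~\ref{sec:adaptive} presents the adaptive algorithm.
Section~\ref{sec:reduction} contains the two results on data reduction and can
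be read independently. Section~\ref{sec:conclusion} lists open questions.

\section{An Adaptive Algorithm}\label{sec:adaptive}

Our parameter is the size of a set of the following kind.

\begin{definition}
A \emph{weight modulator} of $(G,\omega)$ is a set $X\subseteq V$ together with
a function $\alpha\colon V\setminus X\to\mathbb Z$ such that
$\omega(uv)=\alpha(u)+\alpha(v)$ for every edge $uv$ of $G-X$.
\end{definition}

We first recall the primal--dual framework. Then we describe the two
subroutines of the algorithm and combine them.

\subsection{Primal--dual states}

All weight functions that occur during the algorithm have the form
\begin{equation}\label{eq:form}
 w(uv)=a(u)+a(v)+b(uv),\qquad
 a\colon V\to\mathbb Z,\quad b\colon E\to2\mathbb Z .
\end{equation}
They may take negative values.

A \emph{blossom} is the union of an odd number, at least three, of disjoint
\emph{children}. The children are single vertices or smaller blossoms, and they
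are joined in a cycle by \emph{defining edges}. For every vertex $v$ of a
blossom $B$, the defining edges of $B$ and of its descendants contain a perfect
matching of $B-v$, which can be found in $O(|B|)$ time. A matching $M$
\emph{respects} $B$ if its edges inside $B$ form such a matching. The vertex $v$
is then the \emph{base} of~$B$. In particular, at most one edge of $M$
leaves~$B$. We keep a laminar family $\Omega$ of blossoms that contains the
descendant blossoms of its members. Its \emph{nodes} are its maximal blossoms
and the vertices that lie in no blossom.

\begin{definition}
A \emph{state} for $w$ consists of a family $\Omega$, a matching $M$ that
respects all blossoms in~$\Omega$, integers $y(v)\ge0$ for $v\in V$, and even
integers $z(B)\ge0$ for $B\in\Omega$. We require that the \emph{slack}
\[
 y(u)+y(v)+\sum_{B\in\Omega:\,u,v\in B}z(B)-w(uv)
\]
of every edge $uv$ is nonnegative, and that all edges of $M$ and all defining
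edges are \emph{tight}, that is, have slack zero. A vertex is \emph{active} if
it is free and has $y(v)>0$. A state without active vertices is \emph{optimal}.
\end{definition}

The \emph{value} of a state is $D=\sum_v y(v)+\sum_B z(B)(|B|-1)/2$. Summing the
slacks over an arbitrary matching, and over~$M$, gives
\begin{equation}\label{eq:duality}
 \opt(w)\le D=w(M)+\sum_{v\text{ free}}y(v).
\end{equation}
Hence an optimal state satisfies $w(M)=D=\opt(w)$.

Call $y(v)-a(v)\bmod 2$ the \emph{parity} of~$v$. Since $b$ and $z$ are even, we
have the following.

\begin{observation}\label{obs:parity}
An edge has even slack if and only if its endpoints have the same parity. In
particular, vertices connected by a path of tight edges have the same parity.
\end{observation}

We use three elementary operations. Each turns a state into a state.
\begin{itemize}
\item \emph{Doubling} multiplies $a$, $b$, $y$, and $z$ by two. Afterwards all
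 vertices have the same parity.
\item \emph{Shifting} $v$ by an integer $s\ge-y(v)$ adds $s$ to both $a(v)$ and
 $y(v)$. No slack changes.
\item \emph{Liquidating} a maximal blossom $B$ adds $z(B)/2$ to $y(v)$ for all
 $v\in B$, removes $B$ from~$\Omega$, and removes from $M$ the edge leaving~$B$,
 if there is one. Edges inside $B$ keep their slack, no slack decreases, and $D$
 increases by exactly $z(B)/2$.
\end{itemize}

We also use one search of Edmonds' weighted algorithm~\cite{Edm2}, implemented
with the data structures of Galil, Micali, and Gabow~\cite{GMG}.

\begin{lemma}[\cite{Edm2,GMG}]\label{lem:search}
A state with at most one active vertex can be turned into an optimal state for
the same weights in $O((n+m)\log n)$ time.
\end{lemma}

Here the search grows a single alternating tree from the active vertex. It ends
when it finds an augmenting path or when an outer vertex reaches $y=0$. In the
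latter case it switches the even alternating path to that vertex. Our
integrality conditions are preserved. Indeed, by Observation~\ref{obs:parity} an
edge between two vertices of the tree has even slack, and all values $z(B)$ are
even, so every dual adjustment is by an integer.

\subsection{A primal--dual step from one unweighted matching}

The first subroutine makes progress at all active vertices at once. An
\emph{oracle call} is a computation of a maximum-cardinality matching in a graph
with at most $2n$ vertices and $2m+n$ edges.

\begin{lemma}\label{lem:step}
Consider a state in which all active vertices have the same parity. With one
oracle call and $O(m\log n)$ further time one can compute a new state for the
same weights such that the following holds.
\begin{enumerate}
\item Every active vertex was active before, and its $y$-value has decreased by
 exactly one.
\item The value $D$ has decreased by at least the number of vertices that are
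 now active.
\item The blossoms whose $z$-value has increased are pairwise disjoint, and each
 increase is by two. (New blossoms count as having had value zero.)
\end{enumerate}
\end{lemma}

\begin{proof}
As long as some maximal blossom has $z(B)=0$, remove it from $\Omega$ without
changing~$M$. Let $H$ be the graph on the nodes of $\Omega$ in which two nodes
are adjacent if a tight edge joins them. The matching $M$ induces a matching $N$
of~$H$. Call a node \emph{optional} if it contains a vertex with $y=0$, and
\emph{mandatory} otherwise. Let $d$ be the minimum number of mandatory nodes
that a matching of $H$ leaves uncovered.

\emph{Changing the matching.}
Let $H^2$ consist of two copies of $H$ and an edge between the two copies of each
optional node. Let $N^2$ consist of both copies of $N$ and the new edges at
those optional nodes that $N$ leaves uncovered. Compute a maximum matching $N^*$
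of $H^2$ and augment $N^2$ along all its augmenting paths in
$N^2\triangle N^*$. The result is a maximum matching that covers every node
covered by~$N^2$. Let $N'$ be its restriction to the first copy.

The graph $H^2$ has a matching that misses only $2d$ nodes, and every matching
of $H^2$ misses at least $d$ mandatory nodes in each copy. Hence $N'$ misses
exactly $d$ mandatory nodes. We call them \emph{roots}. They are missed by $N$
as well. By the minimality of~$d$:
\begin{quote}
($*$) No $N'$-augmenting path starts at a root, and no even $N'$-alternating
path leads from a root to an optional node.
\end{quote}
Lift $N'$ to a matching of tight edges in~$G$. A covered node gets the endpoint
of its matching edge as its base. An uncovered optional node gets a vertex with
$y=0$. A root keeps its old base. We obtain a state whose active vertices are
the bases of the $d$ roots, all of which were active before.

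\emph{Changing the dual variables.}
Run Edmonds' unweighted search~\cite{Edm1} in $H$ from all roots until the
alternating forest cannot grow. This takes $O(m\log n)$ time. By ($*$) it finds
no augmenting path, and every node of $H$ that becomes outer, possibly inside a
new blossom, is mandatory. Add the new blossoms to $\Omega$ with $z=0$. Now
every tight edge that leaves an outer node ends in an inner node, and every
inner node is a node of~$H$.

Decrease $y$ by one on all vertices in outer nodes, and increase it by one on
all vertices in inner nodes. Increase $z$ by two on outer maximal blossoms, and
decrease it by two on inner ones. No $y$-value becomes negative, because outer
vertices lie in mandatory nodes of~$H$. No $z$-value becomes negative, because
inner blossoms had a positive even value.

Edges inside a node, edges between an outer and an inner node, and edges with no
endpoint in the forest keep their slack. These include all matching edges and
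defining edges. The slack decreases in only two cases. An edge from an outer
node to a node outside the forest loses one, and it was not tight. An edge
between two outer nodes loses two, and it was not tight either. Moreover, both
of its endpoints were connected to active vertices by tight edges, so its slack
was even by Observation~\ref{obs:parity}. Thus we again have a state.

The only free vertices in the forest are the bases of the roots, which gives the
first claim. Each outer node changes $D$ by $-1$ and each inner node changes it
by $+1$. Hence $D$ decreases by~$d$, which gives the second claim. The third
claim is immediate.
\end{proof}

We call one application of Lemma~\ref{lem:step} a \emph{step}. By the first
claim, the active vertices still have equal parity after a step, so steps can be
repeated.

\subsection{Changing weights inside a blossom}

The second subroutine changes the weights of the edges at some vertices of a
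blossom. Its running time depends on the number of these vertices. It does not
depend on the nesting depth or on the amount of the change. We begin with a
single vertex. Re-optimization of this kind is classical (see, for
example,~\cite{BD}).

\begin{lemma}\label{lem:update}
Suppose that an optimal state for $w$ is given and that $w'$ arises from $w$ by
changing $b$ to other even values on edges at one vertex~$x$. Then an optimal
state for $w'$ can be computed in $O((n+m)\log n)$ time.
\end{lemma}

\begin{proof}
Add a new vertex $x'$ whose only neighbor is~$x$. Set $y(x'):=D+1$ and
$b(xx'):=0$, and choose $a(x')$ such that $xx'$ is tight. Only $x'$ is active,
so we can apply Lemma~\ref{lem:search}. The edge $xx'$ is heavier than every
matching of the old graph. Hence it belongs to the resulting matching.

The vertex $x'$ has degree one and so lies in no blossom. Therefore $x$ is the
base of every blossom that contains it. Liquidate these blossoms from the
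outside in. The only matching edge that can be removed is $xx'$, and no free
vertex other than $x$ changes its $y$-value. Deleting $x$ and $x'$ thus leaves
an optimal state for $G-x$.

Reinsert $x$ as a free vertex with the new edge weights, and let $y(x)$ be the
least nonnegative integer for which all its edges have nonnegative slack. Only
$x$ can be active, so a second application of Lemma~\ref{lem:search} finishes
the proof.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $X\subseteq V$ and $t\ge1$. Consider a state for $w$ in which every blossom
contains at most $t$ vertices of~$X$. Let $w'\le w$ arise from $w$ by changing
$b$ to other even values on edges with an endpoint in~$X$. In $O(tm\log n)$ time
one can compute a state for $w'$ whose value is not larger and in which every
blossom again contains at most $t$ vertices of~$X$.
\end{lemma}

\begin{proof}
Remove from $M$ every edge that leaves a node containing a vertex of~$X$. Then
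process each maximal blossom $B$ with $B\cap X\ne\emptyset$ as follows.

On the edges of $G[B]$ define
\[
 w_B(uv):=w(uv)-y(u)-y(v),\qquad w'_B(uv):=w'(uv)-y(u)-y(v).
\]
Both functions have the form~\eqref{eq:form}, with vertex weights $a-y$.
Restrict $M$, $\Omega$, and $z$ to $B$, keeping the blossom $B$ itself, and let
all vertex duals be zero. This is an optimal state for $(G[B],w_B)$. Hence the
blossoms contained in $B$ contribute exactly $\opt(G[B],w_B)$ to~$D$.

Apply Lemma~\ref{lem:update} once for each $x\in B\cap X$. This yields an
optimal state $(\Omega_B,M_B,y_B,z_B)$ for $(G[B],w'_B)$. Replace the blossoms,
the matching, and the $z$-values inside $B$ by $\Omega_B$, $M_B$, and~$z_B$, and
add $y_B$ to~$y$. Every edge inside $B$ now has the same slack with respect to
$w'$ as in the local state. Edges leaving $B$ lose no slack, since $y_B\ge0$.
The value $D$ changes by $\opt(G[B],w'_B)-\opt(G[B],w_B)\le0$. All new blossoms
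are subsets of~$B$.

Finally, consider the edges that lie inside no processed blossom. Their slack is
nonnegative because $w'\le w$ and no $y$-value has decreased. The matching edges
and defining edges among them have both endpoints in nodes disjoint from~$X$, so
they are still tight.

The processed blossoms are disjoint, induce connected graphs, and need at most
$t$ applications of Lemma~\ref{lem:update} each. This gives the running time.
\end{proof}

\subsection{Scaling vertex weights and edge weights separately}

Let $(X,\alpha)$ be a weight modulator with $|X|\le k$ and $|\alpha|\le W$.
Extend $\alpha$ by setting $\alpha(x):=2W$ for $x\in X$, and define
$\beta(uv):=\omega(uv)-\alpha(u)-\alpha(v)$. Then $-5W\le\beta\le0$, and $\beta$
vanishes on the edges of $G-X$. Let $L$ be the least integer with $4^L>5W$. For
$0\le i\le L$ put
\[
 \alpha_i:=\lfloor\alpha/4^{L-i}\rfloor,\qquad
 \beta_i:=\lceil\beta/4^{L-i}\rceil .
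\]
Then $\alpha_0\le0$ and $\beta_0=0$. For $i\ge1$ we can write
\[
 \alpha_i=4\alpha_{i-1}+p_i,\qquad \beta_i=4\beta_{i-1}-q_i,
\]
where $p_i$ and $q_i$ take values in $\{0,1,2,3\}$ and $q_i$ vanishes on the
edges of $G-X$.

Let $t:=\lceil\sqrt k\,\rceil$. A blossom is \emph{large} if it contains more
than $t$ vertices of~$X$. Let $Z$ denote the sum of $z(B)$ over all large
blossoms, including the nested ones. At most $t$ large blossoms can be pairwise
disjoint, so Lemma~\ref{lem:step} has the following consequence.

\begin{observation}\label{obs:large}
A step increases $Z$ by at most $2t$.
\end{observation}

The algorithm keeps a \emph{discount} $\delta(v)\ge0$ for every vertex. It
records by how much we have lowered the weight of $v$ in order to postpone work
at~$v$. Doubling a state also doubles~$\delta$. We start with $a=4\alpha_0$,
$b=0$, $y=0$, $\delta=0$, and $M=\Omega=\emptyset$. This is an optimal state,
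since no edge weight is positive. For $i=1,\dots,L$, \emph{scale $i$} consists
of four stages.
\begin{enumerate}
\item Double the state. Shift every vertex $v$ by $2p_i(v)$. Perform six steps.
\item Liquidate all large blossoms from the outside in. Replace $b$ by $b-2q_i$
 using Lemma~\ref{lem:repair}.
\item Double the state. Perform $t$ steps.
\item For every active vertex $v$, add $y(v)$ to $\delta(v)$ and shift $v$ by
 $-y(v)$.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
After scale $i$ the state is optimal for $a=4\alpha_i-\delta$ and $b=4\beta_i$.
Moreover, $Z\le2t^2$, and at most $28ti$ vertices have a positive discount.
\end{lemma}

\begin{proof}
The initial state satisfies the claim for $i=0$. Assume that the claim holds for
$i-1$. Throughout, $\delta$ denotes the current discount.

\emph{Stage 1.}
After doubling and shifting we have
$a=8\alpha_{i-1}+2p_i-\delta=2\alpha_i-\delta$ and $b=8\beta_{i-1}$. All
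vertices have the same parity. Every free vertex had $y=0$ before the shift, so
every active vertex now has $y\le6$. By the first claim of
Lemma~\ref{lem:step}, the state is optimal after six steps. Let $w_1$, $M_1$,
and $D_1=w_1(M_1)$ be its weights, matching, and value. By
Observation~\ref{obs:large}, we have $Z\le4t^2+12t\le16t^2$.

\emph{Stage 2.}
A blossom that contains a large blossom is large. Thus the large blossoms can
indeed be liquidated from the outside in, and this increases $D$ by
$Z/2\le8t^2$. Lemma~\ref{lem:repair} then yields a state without large blossoms
for the weights $w_2$ given by $a=2\alpha_i-\delta$ and
$b=8\beta_{i-1}-2q_i=2\beta_i$. Its value is $D_2\le D_1+8t^2$.

At most $k$ edges of $M_1$ have an endpoint in~$X$. Each of them has lost at
most six units of weight, and the other edges have lost nothing. Hence
$\opt(w_2)\ge w_2(M_1)\ge D_1-6k$, and so
\[
 D_2-\opt(w_2)\le8t^2+6k\le14t^2 .
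\]

\emph{Stage 3.}
After doubling we have $a=4\alpha_i-\delta$ and $b=4\beta_i$. All vertices have
the same parity, $Z=0$, and $D$ exceeds the optimum by at most $28t^2$. Suppose
that $r$ vertices are active after the $t$ steps. By Lemma~\ref{lem:step} they
were active throughout, and every step decreased $D$ by at least~$r$.
By~\eqref{eq:duality} we get $rt\le28t^2$, that is, $r\le28t$.
Observation~\ref{obs:large} gives $Z\le2t^2$.

\emph{Stage 4.}
This stage makes the state optimal. It preserves $Z$ and the equation
$a=4\alpha_i-\delta$, and it increases at most $28t$ discounts.
\end{proof}

\begin{theorem}\label{thm:main}
Given a weight modulator $(X,\alpha)$ with $|X|\le k$ and $|\alpha|\le W$, \WM{}
can be solved deterministically with $O(\sqrt k\log W)$ oracle calls and
$O(\sqrt k\,m\log n\log W)$ further time.
\end{theorem}

\begin{proof}
Run all $L=O(\log W)$ scales. Then consider the at most $28tL$ vertices with a
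positive discount one after the other. Shift such a vertex $v$ by $\delta(v)$.
Only $v$ can become active, so Lemma~\ref{lem:search} restores an optimal state.
At the end we have $a=4\alpha$ and $b=4\beta$, that is, $w=4\omega$.
By~\eqref{eq:duality}, the final matching has maximum weight.

Each scale makes $t+6$ oracle calls and takes $O(tm\log n)$ further time. Here
all liquidations of one scale are carried out in $O(n)$ time, by summing
$z$-values along the blossom forest. The final searches take $O(tLm\log n)$
time.

It remains to bound the numbers. During scale $i$ all edge weights are at most
$O(4^i)$, and $D$ exceeds the optimum by $O(n)$. Hence all dual variables are
$O(n4^i)$ and all discounts are $O(in4^i)$. In Lemma~\ref{lem:update} and in the
final searches, each search starts from an optimal state to which one vertex
dual of polynomial magnitude has been added, and the search only decreases~$D$.
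Thus all numbers have $O(\log(nW))$ bits.
\end{proof}

For the oracle we use the following result.

\begin{theorem}[{\cite[Theorem~1.1]{OAI}}]\label{thm:oracle}
There is a randomized algorithm that, given a simple graph with $n$ vertices and
$m$ edges, always halts in $(n+m)^{1+o(1)}$ time and returns a
maximum-cardinality matching with probability at least $2/3$.
\end{theorem}

One unweighted Edmonds search checks in $O((n+m)\log n)$ time whether the output
is a maximum matching. We repeat each call until this check succeeds. The
resulting oracle is always correct, and we obtain the following.

\begin{corollary}\label{cor:modulator}
Under the assumptions of Theorem~\ref{thm:main}, \WM{} can be solved in
$m^{1+o(1)}\sqrt k\log W$ expected time.
\end{corollary}

For the feedback vertex number, the modulator does not have to be given.

\begin{corollary}\label{cor:fvs}
On graphs with feedback vertex number at most $k$, \WM{} can be solved in
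$m^{1+o(1)}\sqrt k\log W$ expected time. Within the same time one can find a
minimum-weight perfect matching or decide that no perfect matching exists.
\end{corollary}

\begin{proof}
Compute a feedback vertex set $X$ with $|X|\le2k$ in $O(m+n\log n)$
time~\cite{BG}. Root every tree of $G-X$ and give each root the value
$\alpha=0$. For a vertex $v$ with parent~$u$, set
$\alpha(v):=\omega(uv)-\alpha(u)$. Then $(X,\alpha)$ is a weight modulator with
$|\alpha|\le nW$. Apply Corollary~\ref{cor:modulator} with $nW$ in place of~$W$.
The additional factor $O(\log n)$ is absorbed by~$m^{o(1)}$.

For the second statement use the weights $2nW-\omega$. Under these weights a
matching with more edges is always heavier, and among matchings of equal size
the heaviest one minimizes~$\omega$.
\end{proof}

\section{Data Reduction}\label{sec:reduction}

In this section all weights are nonnegative, and $\opt(F)$ denotes the maximum
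weight of a matching in a subgraph~$F$. A rule has \emph{gain} $g$ if it lowers
the optimum by exactly~$g$. To \emph{charge} a vertex by $p$ means to replace
the weight $\omega(e)$ of each incident edge by $\max\{0,\omega(e)-p\}$.

\subsection{Low-degree vertices}

Koana et al.~\cite[Section~3]{KKNNZ} proved the following four rules correct.

\begin{rrule}[\cite{KKNNZ}]\label{rule:zero}
Remove an isolated vertex or an edge of weight zero. The gain is zero.
\end{rrule}

\begin{rrule}[\cite{KKNNZ}]\label{rule:one}
If $u$ is the only neighbor of $v$, then charge $u$ by $\omega(uv)$ and
remove~$v$. The gain is the amount charged.
\end{rrule}

\begin{rrule}[\cite{KKNNZ}]\label{rule:cycle}
Let $C$ be a cycle with one vertex $u$ of degree at least three whose other
vertices have degree two. Replace $C-u$ by a single new neighbor of~$u$, joined
to $u$ with weight $\opt(C)-\opt(C-u)$. The gain is $\opt(C-u)$.
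\end{rrule}

\begin{rrule}[\cite{KKNNZ}]\label{rule:path}
Let $P$ be a $u$--$v$ path with at least two inner vertices. Suppose that the
inner vertices have degree two and that $u$ and $v$ do not. Put
$g:=\opt(P-u-v)$. Replace the inner vertices by one new vertex $x$ with
$\omega(ux):=\opt(P-v)-g$ and $\omega(vx):=\opt(P-u)-g$. Add an edge $uv$ of
weight $\opt(P)-g$, keeping only the heavier edge if $u$ and $v$ were already
adjacent. The gain is~$g$.
\end{rrule}

As in~\cite{KKNNZ}, we solve paths and cycles in linear time, we remove a
component that is a cycle after solving it, and we record charges in vertex
counters. The obstacle to applying all rules together is that an edge can reach
weight zero through charges at both endpoints, while a charge must not inspect
all incident edges. We overcome it with the standard device of splitting the
remaining weight between the two endpoints.

\begin{theorem}\label{thm:exhaustive}
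Reduction Rules~\ref{rule:zero}--\ref{rule:path} can be exhaustively applied
together in $O(m\log n\log(nW))$ time.
\end{theorem}

\begin{proof}
No rule increases the optimum, so every edge weight that ever occurs is an
integer of size at most~$nW$. Rules~\ref{rule:one}--\ref{rule:path} decrease the
number of vertices. Hence they are applied at most $n$ times, and they create or
reweight at most $3n$ edges other than by charging. We store adjacency lists as
balanced search trees.

\emph{Detecting edges of weight zero.}
Let $c(v)$ be the total amount charged to $v$ so far. Each edge $uv$ stores a
number $s(uv)$ such that its current weight is $\max\{0,s(uv)-c(u)-c(v)\}$.
Whenever an edge is created or reweighted, and at the start, we set this number
and \emph{inspect} the edge. An inspection computes the current weight~$r$. If
$r=0$, then the edge is removed. Otherwise its old alarms are replaced by an
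alarm with threshold $c(u)+r/2$ at $u$ and an alarm with threshold $c(v)+r/2$
at~$v$. Every vertex keeps its alarms in a heap. After charging~$u$, we inspect
each edge whose alarm at $u$ has threshold at most~$c(u)$.

If neither alarm of an edge is due, then both counters have grown by less than
$r/2$ since its last inspection, so its weight is positive. Thus every edge is
removed as soon as its weight is zero. If an alarm is due, then the weight has
at least halved. Hence there are $O(m\log(nW))$ inspections, each taking
$O(\log n)$ time.

\emph{Finding applications.}
We keep a queue that initially contains all vertices, and we add a vertex
whenever it is created or its set of incident edges changes. When a vertex of
degree zero or one leaves the queue, we apply Rule~\ref{rule:zero}
or~\ref{rule:one}. When a vertex of degree two leaves it, we walk in both
directions through vertices of degree two. Let $\ell$ be the number of such
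vertices found, including the starting vertex. If $\ell=1$, then we do nothing.
If $\ell\ge2$, then we have found a cycle component or an application of
Rule~\ref{rule:cycle} or~\ref{rule:path}. Processing it takes $O(\ell\log n)$
time and decreases the number of vertices by at least $\ell-1\ge\ell/2$. The
queue receives $O(m)$ entries, so this part takes $O(m\log n)$ time in total.

When the queue is empty, all weights are positive and all degrees are at least
two. Moreover, no two vertices of degree two are adjacent: when the later of the
two left the queue for the last time, the walk would have found $\ell\ge2$ and
removed them. Hence no rule applies.
\end{proof}

\subsection{Weighted crowns}

Let $I$ be an independent set, let $H:=N(I)$, and let $F$ be the bipartite graph
on $H\cup I$ formed by the edges between $H$ and~$I$. Let $M_F$ be a
maximum-weight matching of~$F$. By linear programming duality there are integer
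\emph{prices} $p\ge0$ on $H\cup I$ such that $p(h)+p(i)\ge\omega(hi)$ for all
edges of~$F$, with equality on~$M_F$, and such that $p=0$ on the vertices that
$M_F$ leaves free. Fix any such prices.

\begin{rrule}\label{rule:crown}
Remove the vertices of $I$ that $M_F$ leaves free, and charge every $h\in H$
by~$p(h)$.
\end{rrule}

Suppose that all weights are one and that $M_F$ covers~$H$. Then we may choose
$p=1$ on $H$ and $p=0$ on~$I$, and Rule~\ref{rule:zero} subsequently removes
$H\cup I$. This is the unweighted crown rule. Rule~\ref{rule:one} is obtained in
the same way, with $I=\{v\}$ and $p(u)=\omega(uv)$. The correctness proof uses
two exchange arguments that are standard for the assignment problem.

\begin{lemma}\label{lem:crown}
Reduction Rule~\ref{rule:crown} has gain $p(H):=\sum_{h\in H}p(h)$.
\end{lemma}

\begin{proof}
For $S\subseteq H$ let $f(S):=\opt(F[S\cup I])$. Since all edges at $I$ belong
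to~$F$,
\begin{equation}\label{eq:split}
 \opt(G)=\max\bigl\{\omega(R)+f(H\setminus V(R)) :
 R\text{ is a matching of }G-I\bigr\}.
\end{equation}

First, removing the free vertices of $I$ does not change~$f$. Choose a matching
$N$ that attains $f(S)$ and minimizes $|N\triangle M_F|$. Suppose that $N$
covers a vertex $i\in I$ that $M_F$ leaves free. Then $i$ is the first vertex of
a path component $P$ of $N\triangle M_F$. The path enters each of its vertices
in $H$ by an edge of~$N$, so these vertices lie in~$S$. Thus $N\triangle P$ is a
matching of $F[S\cup I]$. The optimality of $M_F$ gives
$\omega(N\cap P)\le\omega(M_F\cap P)$. Hence $N\triangle P$ also attains $f(S)$
and is closer to~$M_F$, a contradiction.

Second, we show that
\begin{equation}\label{eq:marginal}
 f(S\cup\{h\})\ge f(S)+p(h)\qquad\text{for all }h\in H\setminus S .
\end{equation}
This is clear if $p(h)=0$. Otherwise $M_F$ covers~$h$. Let $N$ attain $f(S)$ and
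let $P$ be the path component of $N\triangle M_F$ that starts at~$h$. As before,
$N\triangle P$ is a matching of $F[S\cup\{h\}\cup I]$. Each edge of $M_F\cap P$
weighs exactly the sum of the prices of its endpoints, and each edge of
$N\cap P$ weighs at most this sum. The prices of the inner vertices of $P$
cancel. If the last edge of $P$ belongs to~$N$, then $M_F$ leaves the last
vertex free and its price is zero. Therefore
$\omega(M_F\cap P)-\omega(N\cap P)\ge p(h)$, which proves~\eqref{eq:marginal}.

Now let $\omega'$ arise by subtracting $p(h)$ from all edges at each $h\in H$,
without truncation at zero. Truncation affects no optimum. Define $f'$ like $f$,
but for~$\omega'$. If a matching $N$ of $F[S\cup I]$ covers exactly the vertices
$S'$ of~$S$, then~\eqref{eq:marginal} gives
\[
 \omega'(N)\le f(S')-p(S')\le f(S)-p(S).
\]
A matching that attains $f(S)$ has $\omega'$-weight at least $f(S)-p(S)$. Thus
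$f'(S)=f(S)-p(S)$. Also $\omega'(R)=\omega(R)-p(H\cap V(R))$ for every matching
$R$ of $G-I$. Hence every term in~\eqref{eq:split} decreases by exactly~$p(H)$.
\end{proof}

\begin{theorem}\label{thm:crown}
In $m\log^{O(1)}(nW)$ expected time one can find and perform an application of
Reduction Rule~\ref{rule:crown} that leaves at most $2\tau$ vertices, where
$\tau$ is the vertex cover number of~$G$.
\end{theorem}

\begin{proof}
A half-integral optimal solution of the linear relaxation of unweighted
\textsc{Vertex Cover} is obtained from one bipartite matching
computation~\cite{NT}. Let $V_0$, $V_{1/2}$, and $V_1$ be the sets of vertices
with the respective values. Then $I:=V_0$ is independent and $N(I)\subseteq
V_1$. Rule~\ref{rule:crown} keeps at most $|V_1|$ vertices of~$I$. Hence at most
$|V_{1/2}|+2|V_1|$ vertices remain. This is twice the value of the relaxation,
and so at most~$2\tau$.

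The bipartite matching, $M_F$, and $p$ are obtained from two minimum-cost flow
instances with $O(m)$ arcs, unit demands, and costs of absolute value at
most~$W$. An optimal integral flow with integral vertex prices can be computed
in $m\log^{O(1)}(nW)$ expected time~\cite[Theorem~2.1]{Flow}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that \WM{} needs only $O(\sqrt k\log W)$ unweighted matching
computations if the weights are vertex-induced outside a set of $k$ vertices. In
particular, this holds for arbitrary weights on graphs with feedback vertex
number~$k$.

\paragraph{Future research for adaptive algorithms.}
The main open problem is an almost-linear-time algorithm for \WM{} on all
graphs. Since $k\le n$, any exponent of $k$ below $1/2$ in
Corollary~\ref{cor:fvs} would also improve the bound of~\cite{DPS}. One may
further ask for a square-root dependence on smaller parameters, such as the
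treewidth or the odd cycle transversal number. Our argument does not extend to
them, because the weights on an even cycle need not be vertex-induced.

\paragraph{Future research for data reduction.}
Can the dependence on $W$ be removed from Theorem~\ref{thm:exhaustive}? Moreover,
Theorem~\ref{thm:crown} applies the weighted crown rule only once. Edges whose
weight drops to zero can expose new crowns, and we do not know how to apply this
rule exhaustively in near-linear time.

\end{document}
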